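\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Allowable no-boundary solutions of the Einstein equations\\ without symmetry}
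\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the saddle points of the Hartle--Hawking wave function. These are complex solutions of the Einstein equations with positive cosmological constant which close off smoothly in the past and approach a real expanding spacetime in the future. We prove that every smooth metric near the round three-sphere is the future conformal infinity of such a solution which is allowable in the sense of Kontsevich and Segal. No symmetry or analyticity is assumed. The solutions are Wick rotations, through elliptic contours, of Poincar\'e--Einstein metrics. In the opposite direction, for any topology and with no smallness assumption, we prove that a saddle obtained in this way can be allowable only if its conformal infinity has positive Yamabe type. In four dimensions, it follows that the round Hartle--Hawking saddle has strictly the largest weight among all allowable saddles of this kind.
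\end{abstract}

\section{Introduction}

Let $M$ be the interior of a compact connected manifold of dimension $n+1\ge4$, with boundary $\Sigma$ and boundary defining function $\rho$. Given a smooth Riemannian metric $\gamma$ on $\Sigma$, we look for a smooth, non-degenerate, complex valued metric $G$ on $M$ such that
\begin{align}
\label{EE}\mathrm{Ric}(G)&=nG,\\
\label{BC}G&=\rho^{-2}(-d\rho^2+\gamma)+\cO(\rho^2),
\end{align}
where the error is measured relative to the leading term. Thus $\Sigma$ is the future conformal infinity of an asymptotically de Sitter spacetime, and there is no other boundary. We call $G$ a \emph{saddle}. In the proposal of Hartle and Hawking \cite{HH}, saddles determine the semiclassical wave function of the universe at late times.

Many complex solutions give meaningless results in the path integral \cite{HaHa,LS}. Witten \cite{Wi} proposed to retain only those that are \emph{allowable} in the sense of Kontsevich and Segal \cite{KS}. This means that at each point there is a real basis in which $G$ is diagonal, with entries $\lambda_0,\dots,\lambda_n$ satisfying
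\begin{align}\label{KS}
\sum_{j=0}^n|\arg\lambda_j|<\pi.
\end{align}
The problem is then to decide which $(\Sigma,\gamma)$ bound an allowable saddle.

Our first result is that, for $n=3$, all smooth metrics in a neighborhood of the round sphere do (Theorem \ref{thm:ex}). Our second result concerns saddles that are analytic continuations of real asymptotically hyperbolic Einstein metrics. We show that for these, \eqref{KS} forces $\gamma$ to be conformal to a metric of positive scalar curvature (Theorem \ref{thm:obs}). In four dimensions, this restricts the topology of $\Sigma$ and gives a sharp upper bound for the weight of the saddle (Corollary \ref{cor}).

Earlier work on this problem uses symmetry. The round saddle was discussed in \cite{Wi}, and its inflationary versions by Hertog--Janssen--Karlsson \cite{HJK1}. In \cite{HJK2}, the same authors determined, partly numerically, ranges of squashed three-spheres and of products $\Sp^1\times\Sp^2$ that bound allowable saddles. Cotler--Dhivakar--Harvey--Ivo--Jensen \cite{CDHIJ} recently added lens spaces. These spatially homogeneous families make up the list of known allowable vacuum saddles in four dimensions given in \cite{CDHIJ}. Inhomogeneous boundary data have been studied in perturbation theory, beginning with Halliwell--Hawking \cite{HaHw}; see the review \cite{Le}. We are not aware of a previous existence theorem for \eqref{EE}--\eqref{KS} without symmetry.

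It was found in \cite{HJK2} that \eqref{KS} excludes all squashed spheres of negative scalar curvature. The authors related this to the expectation, coming from dS/CFT, that conformal classes of negative Yamabe type should be absent from the wave function altogether. The issue matters because there are families of saddles with unbounded weights \cite{CDHIJ}, most of which are continuations of real asymptotically hyperbolic metrics. In four dimensions they include infinitely many hyperbolic fillings of one closed hyperbolic three-manifold. The tests of \eqref{KS} in \cite{HJK2,CDHIJ} use either symmetric contours or the sign of the real part of the volume, and neither test applies to these fillings. The question of which spatial topologies survive \eqref{KS} is also raised in \cite{CDHIJ}.

For real metrics, the role of the Yamabe type is well understood. Andersson--Galloway \cite{AG} related it to the past completeness of asymptotically de Sitter spacetimes. In the Riemannian setting, Witten--Yau \cite{WY} showed that positive Yamabe type implies connectedness of the boundary, and Guillarmou--Qing \cite{GQ} characterized it through the scattering operator of Graham--Zworski \cite{GZ}. These arguments rely on comparison geometry or on the maximum principle, which are not available for complex metrics.

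\subsection{The Hartle--Hawking saddle}\label{subsec:model}

Let $\sigma$ be the round metric on $\Sp^3$. Write the points of the unit ball $\B^4$ as $\xi=e^{-r}x$, with $x\in\Sp^3$. The hyperbolic metric is
\begin{align}\label{hyp}
g_{\Hy}=\frac{4\,d\xi\cdot d\xi}{(1-\xi\cdot\xi)^2}=\frac{dr^2+\sigma}{\sinh^2r}.
\end{align}
For complex $r=\chi+i\eta$, the holomorphic metric $-g_{\Hy}$ solves \eqref{EE}. On the line $\eta=\frac\pi2$ it is the round metric $\cosh^{-2}\chi\,(d\chi^2+\sigma)$ of $\Sp^4$. On the line $\chi=0$ it is the de Sitter metric $\sin^{-2}\eta\,(-d\eta^2+\sigma)$. The Hartle--Hawking saddle is its restriction to a curve that leaves $r=0$ tangentially to the second line and ends on the first. The allowable curves that we use satisfy $\chi\sim\eta^4$ near $r=0$; see Lemma \ref{lem:curve}.

\subsection{Our approach}\label{subsec:approach}

A \emph{Poincar\'e--Einstein metric} is a Riemannian metric $g_+$ on $M$ such that $\mathrm{Ric}(g_+)=-ng_+$ and $\rho^2g_+$ extends to a smooth metric on $\overline M$. For each representative $\gamma$ of its conformal infinity, there is a collar in which
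\begin{align}\label{FG}
g_+=\rho^{-2}(d\rho^2+\gamma_\rho),\qquad\gamma_\rho=\gamma+O(\rho^2).
\end{align}
If $n=3$, the coefficient of $\rho^3$ in $\gamma_\rho$ is trace-free \cite{FG}. The idea of producing saddles by the substitution $\rho\mapsto i\rho$ in $-g_+$ is due to Maldacena \cite{Ma}; see also \cite{HeHa}. We formulate it so that no symmetry or foliation is needed in the interior.

Call a complex metric \emph{elliptic} if it has no non-zero real null vector. This is much weaker than \eqref{KS}. It implies that the metric is non-degenerate and that its Laplacian is elliptic; see Section \ref{subsec:ell}.

\begin{definition}\label{def:wick}
A \emph{Wick rotation} of $g_+$ consists of a connected complex manifold $\mathcal X$ of complex dimension $n+1$, a holomorphic metric $\mathfrak g$ on $\mathcal X$, and a smooth family of \emph{contours} $\Phi_\theta:M\to\mathcal X$, $\theta\in[0,\frac\pi2]$, with the following properties. The metrics $g_\theta=\Phi_\theta^*\mathfrak g$ are elliptic, $g_0=g_+$, and in the collar \eqref{FG},
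\begin{align}\label{wick}
g_\theta=\rho^{-2}(d\rho^2+e^{-2i\theta}\gamma)+\cO(\rho^2),\qquad X_\theta=i\rho\partial_\rho+\cO(\rho^2).
\end{align}
Here $X_\theta$ is the complex vector field on $M$ defined by $d\Phi_\theta(X_\theta)=\partial_\theta\Phi_\theta$. The Wick rotation is \emph{allowable} if $G=-g_{\pi/2}$ is allowable.
\end{definition}

The field $X_\theta$ is well defined because $g_\theta$ is non-degenerate, so that the complex linear extension of $d\Phi_\theta$ is invertible. The chain rule gives
\begin{align}\label{lie}
\partial_\theta g_\theta=\mathcal L_{X_\theta}g_\theta.
\end{align}
By the identity theorem, $\mathfrak g$ is Einstein. Hence $G$ satisfies \eqref{EE}--\eqref{BC}.

For the existence problem we start from the Poincar\'e--Einstein metrics of Graham--Lee \cite{GL}. When $\gamma$ is merely smooth, elliptic theory continues them only to a sector around the positive $\rho$-axis. An allowable contour lies outside every such sector, in a region where the equations are nearly hyperbolic. To reach it, we write the conformal Einstein equations \cite{Fr,Pa} as a first order system for the derivatives of the unknowns along an orthogonal frame. As for the wave equation in \cite[Section 4.5]{Fo}, the principal part is then a combination of constant real symmetric matrices with the frame coefficients. By a device of Garabedian \cite[Chapter 16]{Ga}, the system becomes real symmetric hyperbolic on the complexification of $\Sp^3$. Its speed of propagation in the imaginary directions is controlled by the imaginary part of the frame, and in a suitable gauge this vanishes to third order at infinity. The resulting domain of holomorphy has the shape $\chi\gtrsim\eta^4$, which is what \eqref{KS} requires.

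For the obstruction, we test $G$ with a scalar field of mass squared slightly above $\frac{n^2}4-1$. Solutions on $(M,g_+)$ can be continued along the contours, and \eqref{KS} makes their flux at infinity positive. As the mass squared tends to $\frac{n^2}4-1$, this flux tends to the quadratic form of the conformal Laplacian of $\gamma$.

\subsection{The main results}\label{subsec:thm}

\begin{theorem}\label{thm:ex}
There exist $N\in\mathbb N$ and $\eps_0>0$ with the following property. Every smooth metric $\gamma$ on $\Sp^3$ with $\|\gamma-\sigma\|_{C^N}<\eps_0$ represents the conformal infinity of a Poincar\'e--Einstein metric on $\B^4$ that has an allowable Wick rotation. In particular, there is a smooth complex metric $G$ on $\B^4$ satisfying \eqref{EE}, \eqref{BC} and \eqref{KS}. Moreover, $\rho^2G$ extends smoothly to the closed ball.
\end{theorem}
\begin{proof}
If no such $N,\eps_0$ existed, there would be counterexamples $\gamma_j$ converging to $\sigma$ in $C^\infty$. This contradicts Proposition \ref{prop:contour}.
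\end{proof}

The next theorem has no restriction on the topology of $M$ or on the size of $\gamma$. Its proof is completed in Section \ref{subsec:end}.

\begin{theorem}\label{thm:obs}
Let $n\ge3$, and let $(M^{n+1},g_+)$ be a Poincar\'e--Einstein manifold that has an allowable Wick rotation. Then the conformal Laplacian
\begin{align*}
L_\gamma=-\Delta_\gamma+\frac{n-2}{4(n-1)}R_\gamma
\end{align*}
is strictly positive. Equivalently, each component of $(\Sigma,[\gamma])$ has positive Yamabe type.
\end{theorem}

In particular, no filling of a flat torus, a hyperbolic manifold or a product of hyperbolic surfaces has an allowable Wick rotation, whether or not the contours are symmetric.

For $n=3$, let $V_{ren}$ be the renormalized volume, that is, the constant term in the expansion of the $g_+$-volume of $\{\rho>r\}$ as $r\to0$. The semiclassical weight of the saddle is $\exp(3V_{ren}/4\pi G_N)$, where $G_N$ is Newton's constant \cite[(1.1)]{CDHIJ}. The Hartle--Hawking saddle has $V_{ren}=\frac{4\pi^2}3$, and its weight is the exponential of the de Sitter entropy.

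\begin{corollary}\label{cor}
Let $(M^4,g_+)$ be oriented and have an allowable Wick rotation. Then $\Sigma$ is connected, and it is a connected sum of spherical space forms and copies of $\Sp^1\times\Sp^2$. Moreover,
\begin{align*}
V_{ren}\le\frac{4\pi^2}3,
\end{align*}
with equality only if $g_+$ is the hyperbolic metric \eqref{hyp}.
\end{corollary}
\begin{proof}
By Theorem \ref{thm:obs}, the conformal infinity has positive Yamabe type. Under this hypothesis, $\Sigma$ is connected by \cite{WY}, and the volume bound with its equality case is due to Chang--Qing--Yang \cite{CQY}. The description of $\Sigma$ is the classification of closed oriented three-manifolds of positive scalar curvature \cite{Pe}.
\end{proof}

\begin{remark}\label{rem:scope}
Theorem \ref{thm:obs} does not cover all saddles. It says nothing about those that have no smooth real Poincar\'e--Einstein section, such as the allowable $\Sp^1\times\Sp^2$ saddles of \cite{HJK2}, or about contours that cannot be reached through elliptic ones. Whether \eqref{KS} implies positive Yamabe type in those cases remains open. Both theorems concern the late time condition \eqref{BC}; we do not treat boundaries of finite volume.
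\end{remark}

\subsection{Outline of the paper}

In Section \ref{sec:setup} we fix a gauge and derive the reduced equations. In Section \ref{sec:cont} we continue their solutions holomorphically. The contours are constructed in Section \ref{sec:contour}, which completes the proof of Theorem \ref{thm:ex}. Section \ref{sec:obs} contains the proof of Theorem \ref{thm:obs} and is independent of Sections \ref{sec:setup}--\ref{sec:contour}.

\subsection{Notation}

\begin{itemize}
\item $\cO(\rho^a)$ denotes a tensor field whose $g_+$-norm is at most $C\rho^a$, and likewise for all of its $g_+$-covariant derivatives and its derivatives in the contour parameters. The symbol $O(\cdot)$ has its usual meaning.

\item In Sections \ref{sec:setup}--\ref{sec:contour} we fix a sequence $\gamma_j\to\sigma$ in $C^\infty(\Sp^3)$, take $j$ large, and omit the index. A quantity is \emph{small} if it tends to zero uniformly, together with all of its derivatives, as $j\to\infty$. The letter $\eps$ denotes numbers tending to zero. Constants $c,C>0$ are independent of $j$. All three may change from line to line.

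\item We identify $\Sp^3$ with $SU(2)$, and fix a left invariant orthonormal frame $Z_a$ with dual coframe $\omega^a$. Indices $a,b,I$ run over $1,2,3$ and are summed when repeated.

\item The complexification of $\Sp^3$ is $SL_2(\C)=\{z\in\C^4:z\cdot z=1\}$, with complex structure $\mathcal J$. We write $z=e^{iy}x$, where $y\in\mathfrak{su}(2)$ and $x\in SU(2)$. The $Z_a$ extend to real left invariant fields on $SL_2(\C)$, and $Z_ay=0$.
\end{itemize}

\section{Setting up the existence problem}\label{sec:setup}

\subsection{The Poincar\'e--Einstein filling}

We use the following known result.

\begin{proposition}[\cite{GL,CDLS,An}]\label{prop:GL}
If $\gamma\to\sigma$ in $C^\infty$, then $[\gamma]$ is eventually the conformal infinity of a Poincar\'e--Einstein metric $g_+$ on $\B^4$ such that $(1-|\xi|^2)^2(g_+-g_{\Hy})$ is small on $\overline{\B^4}$.
\end{proposition}

Existence is proved in \cite{GL}, and smoothness of the compactification in \cite{CDLS}. The convergence, up to diffeomorphisms, follows from \cite{An}. There it is shown that, for every $m\ge3$, the map sending a $C^{m,\alpha}$ conformally compact Einstein metric on $\B^4$ to its conformal infinity is a smooth Fredholm map of index zero between Banach manifolds. It is a local diffeomorphism at $g_{\Hy}$, which has no $L^2$ infinitesimal Einstein deformations.

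We put $g_+$ in the form \eqref{FG} on a fixed collar, by diffeomorphisms converging to the identity, and we set $\rho=2\tanh\frac r2$. Then
\begin{align}\label{FGr}
g_+=\frac{dr^2+\gamma+r^2\gamma_2+r^3\gamma_3+r^4\gamma_4+O(r^5)}{\sinh^2r},\qquad\mathrm{tr}_\gamma\gamma_3=0,
\end{align}
where $\gamma_2,\gamma_3,\gamma_4$ are real and small.

\subsection{The gauge}

Identify $\overline{\B^4}$ with the hemisphere $\{r\ge0\}$ of $\Sp^4$, with round metric ${\bf g}_{\Sp}=\cosh^{-2}r\,(dr^2+\sigma)$. We call an object on $\Sp^4$ \emph{symmetric} if it is invariant, or equivariant, under the reflection $r\mapsto-r$. Extend $\overline g=\tanh^2r\,g_+$ symmetrically to $\Sp^4$. Since \eqref{FGr} has no linear term, $\overline g\to{\bf g}_{\Sp}$ in $C^{2,\alpha}(\Sp^4)$ for $0<\alpha<1$.

\begin{lemma}\label{lem:gauge}
There exist a function $\phi\in C^{2,\alpha}(\Sp^4)$, a $C^{3,\alpha}$ diffeomorphism $\Psi$ of $\Sp^4$, a first spherical harmonic $\ell$ and a Killing field $K$ of ${\bf g}_{\Sp}$, all symmetric, such that
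\begin{align}\label{gauge}
R(e^{2\phi}\overline g)=12+\ell\circ\Psi,\qquad\Delta\Psi=K\circ\Psi.
\end{align}
Here $\Delta\Psi$ is the tension field of $\Psi:(\Sp^4,e^{2\phi}\overline g)\to(\Sp^4,{\bf g}_{\Sp})$. On the closed hemisphere, $\phi$, $\Psi-\mathrm{id}$, $\ell$ and $K$ are smooth and small.
\end{lemma}
\begin{proof}
Write $\Psi=\exp\Xi$ for a vector field $\Xi$. At $\overline g={\bf g}_{\Sp}$, the linearization of \eqref{gauge} about the trivial solution is
\begin{align*}
(\phi,\Xi,\ell,K)\longmapsto\big(-6(\Delta+4)\phi-\ell,\ (\Delta+3)\Xi+2\nabla\phi-K\big),
\end{align*}
where $\Delta=-\nabla^*\nabla$. The self-adjoint operators $\Delta+4$ and $\Delta+3$ have as kernels the first harmonics and the Killing fields, respectively. Hence the linearization maps onto the symmetric elements of $C^{0,\alpha}\times C^{1,\alpha}$, with finite dimensional kernel. The implicit function theorem gives solutions that converge to the trivial one.

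By symmetry, $\phi$ and the $\Sp^3$-component of $\Psi$ satisfy Neumann conditions on the equator, and the $r$-component of $\Psi$ vanishes there. On the closed hemisphere, $\overline g-{\bf g}_{\Sp}$ is smooth and small. The last assertion now follows from the boundary Schauder estimates.
\end{proof}

We denote the coordinates on the target of $\Psi$ by $(w,z)\in\R\times\Sp^3$, with $\xi=e^{-w}z$, and put
\begin{align}\label{newg}
{\bf g}=\Psi_*(e^{2\phi}\overline g),\qquad\Omega=(e^\phi\tanh r)\circ\Psi^{-1},\qquad\mathfrak g=\Psi_*g_+=\Omega^{-2}{\bf g}.
\end{align}
Decompose
\begin{align*}
{\bf g}=\mathcal N^2dw^2+q_{ab}(\omega^a+\beta^adw)(\omega^b+\beta^bdw),
\end{align*}
and define the frame
\begin{align}\label{frame}
e_0=i(\partial_w-\beta^aZ_a),\qquad e_I=e_I^aZ_a,\qquad(e_I^a)=(\mathcal N^2q^{-1})^{1/2}.
\end{align}
Then $\mathcal N^2{\bf g}^{-1}=-e_0\otimes e_0+e_I\otimes e_I$. The matrix $\mathcal N^2q^{-1}$ is close to the identity, so $e_I^a$ and $\beta^a$ are holomorphic functions of the components of ${\bf g}$. Since ${\bf g}$ is symmetric and of class $C^2$ across the equator,
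\begin{align}\label{parity}
\partial_we_I^a=0,\qquad\beta^a=\partial_w^2\beta^a=0\qquad\text{at }w=0.
\end{align}

\subsection{The reduced equations}

Let $P$ be the Schouten tensor of ${\bf g}$, let $R=12+\ell$ be its scalar curvature, and set
\begin{align*}
s=\tfrac14\Delta\Omega+\tfrac1{24}R\Omega,\qquad W=\Omega^{-1}\mathrm{Weyl}({\bf g}).
\end{align*}
In four dimensions the Weyl tensor vanishes on the conformal boundary, so $W$ is smooth and small on the closed hemisphere. Let ${\bf u}$ be the vector of components of $({\bf g},\Omega,s,P,W)$ in the frame $\partial_w,Z_a$. Put
\begin{align*}
U=({\bf u},p_0,p_I)=({\bf u},e_0{\bf u},e_I{\bf u}).
\end{align*}
The values ${\bf u}_{\Sp},U_{\Sp}$ for the background ${\bf g}={\bf g}_{\Sp}$, $\Omega=\tanh w$ depend only on $w$, and they are holomorphic where $\cosh w\neq0$. The differences $\widehat{\bf u}={\bf u}-{\bf u}_{\Sp}$ and $\widehat U=U-U_{\Sp}$ are small on every set $[0,\chi_1]\times\Sp^3$.

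\begin{lemma}\label{lem:red}
The vector ${\bf u}$ satisfies an elliptic system
\begin{align}\label{second}
{\bf g}^{\mu\nu}\partial_\mu\partial_\nu{\bf u}=\mathcal F(w,z,{\bf u},\partial{\bf u}),\qquad\partial_\mu\in\{\partial_w,Z_a\},
\end{align}
and $\widehat U$ satisfies
\begin{align}\label{first}
i\partial_w\widehat U=A^aZ_a\widehat U+F(w,z,\widehat U),\qquad A^a=i\beta^a\,\mathrm{Id}+e_I^aS^I,
\end{align}
where the $S^I$ are constant real symmetric matrices. The functions $\mathcal F,F,A^a$ are holomorphic for $\cosh w\ne0$, $z\in SL_2(\C)$ and unknowns near the background. They depend on $j$ only through the finite dimensional parameters $\ell,K$, smoothly, and $F(w,z,0)=0$ when $\ell=K=0$.
\end{lemma}
\begin{proof}
Since $\Omega^{-2}{\bf g}$ is Einstein, Friedrich's conformal field equations hold. They imply the following identities \cite[Section 3]{Pa}, whose derivation does not depend on the signature:
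\begin{align*}
\mathrm{Ric}({\bf g})&=2P+\tfrac16R{\bf g},&\Delta\Omega&=4s-\tfrac16R\Omega,\\
\Delta P&=\tfrac16\nabla^2R+P*P+\Omega\,W*P,&\Delta s&=\Omega|P|^2-\tfrac16Rs-\tfrac16\nabla R\cdot\nabla\Omega,\\
\Delta W&=\tfrac12RW+\Omega\,W*W.
\end{align*}
Here $*$ denotes a sum of contractions. Let $\Gamma$ be the difference between the connections of ${\bf g}$ and ${\bf g}_{\Sp}$. The second condition in \eqref{gauge} reads ${\bf g}^{\mu\nu}\Gamma^\kappa_{\mu\nu}=-K^\kappa$. Therefore $\mathrm{Ric}({\bf g})$ equals $-\frac12{\bf g}^{\mu\nu}\partial_\mu\partial_\nu{\bf g}$ up to terms of first order. In the Laplacian of a tensor, second derivatives of ${\bf g}$ occur only through ${\bf g}^{\mu\nu}\partial_\mu\Gamma^\kappa_{\nu\lambda}$. Up to terms of first order, this equals $-\partial_\lambda K^\kappa-\mathrm{Ric}^\kappa{}_\lambda$, and $\mathrm{Ric}$ is a function of $(w,z,{\bf u})$. This gives \eqref{second}. The components of ${\bf g}_{\Sp}$, of its connection, and of $\ell,K$ are polynomial in $z$ and holomorphic in $w$ where $\cosh w\neq0$.

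By \eqref{frame}, $\partial{\bf u}$ is a holomorphic function of $U$. Hence so are the right-hand sides of
\begin{align*}
e_0{\bf u}=p_0,\qquad e_0p_0-e_Ip_I=F_0(w,z,U),\qquad e_0p_I-e_Ip_0=[e_0,e_I]{\bf u}.
\end{align*}
The middle equation is \eqref{second} multiplied by $-\mathcal N^2$. Let $S^I$ be the matrix that exchanges $p_0$ and $p_I$ and annihilates the other components. Subtracting the equations for $U_{\Sp}$, and using $Z_aU_{\Sp}=0$, we obtain \eqref{first}.
\end{proof}

Near the center of the ball, the components in the coordinates $\xi$ satisfy an analytic elliptic system of the same form as \eqref{second}.

\section{Holomorphic continuation}\label{sec:cont}

From now on $w=\chi+i\eta$ and $z=e^{iy}x$ are complex. We call $\{w=0,\ y=0\}$ the \emph{edge}.

\subsection{Continuation to a wedge}

\begin{lemma}\label{lem:wedge}
\emph{(i)} There is $r_0>0$ such that $\mathfrak g$ extends holomorphically to $\{\xi\in\C^4:|\xi|<r_0\}$, and $\mathfrak g-g_{\Hy}$ is small there.

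\emph{(ii)} For each $\chi_1\ge1$ there is $c_0\in(0,1/\chi_1]$ such that $\widehat U$ extends to a small holomorphic solution of \eqref{first} on the wedge
\begin{align*}
\{0<\chi<\chi_1,\ |\eta|<c_0\chi,\ |y|<c_0\chi\}.
\end{align*}
The constants $r_0,c_0$ are independent of $j$.
\end{lemma}
\begin{proof}
We prove (ii), working in finitely many analytic charts of $\Sp^3$. Fix a real point with $w=\chi\in(0,\chi_1]$, and dilate the coordinates about it by $\chi^{-1}$. The rescaled system \eqref{second} is uniformly elliptic and uniformly analytic, and its solution is uniformly bounded in every $C^k$. By interior analyticity \cite{Mo}, $\widehat{\bf u}$ extends to the complex polydisc of radius $c\chi$ about this point, with $|\widehat{\bf u}|\le C$.

Let $T_m$ be the Taylor polynomial of $\widehat{\bf u}$ of degree $m$ at the center. Since $\widehat{\bf u}$ is small up to $w=0$, the coefficients of $T_m$ are $O(\eps)$, and $|\widehat{\bf u}-T_m|\le\eps\chi^{m+1}$ at the real points of the polydisc. Apply the two constants theorem in each variable. It gives an exponent $\kappa\in(0,1)$, independent of $m$, such that
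\begin{align*}
|\widehat{\bf u}-T_m|\le C(\eps\chi^{m+1})^\kappa
\end{align*}
on the polydisc of half the radius. Given $k$, choose $m$ with $\kappa(m+1)\ge k$. Cauchy's estimates then show that the derivatives of $\widehat{\bf u}$ of order $k$ tend to zero on the polydisc of radius $c\chi/4$, uniformly in its center. These polydiscs cover a wedge, and the extensions agree on overlaps. Equation \eqref{first} persists by the identity theorem. The proof of (i) is the same, without the dilation.
\end{proof}

Fix $\chi_1\ge5$ so large that $|e^{-w}z|<r_0$ whenever $\chi\ge\chi_1-2$ and $|y|\le1$. Let $c_0$ be the corresponding constant.

\subsection{Continuation towards the Lorentzian axis}

For $\delta>0$, define
\begin{align}\label{D}
\cD=\big\{0<\chi<\chi_1,\ -1<\eta<2,\ |y|<c_0\chi-\delta(\chi|\eta|+\eta^4)\big\}.
\end{align}
This set is connected, and $\cosh w\ne0$ on its closure.

\begin{proposition}\label{prop:cusp}
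Fix $\delta>0$. For large $j$, $\widehat U$ extends to a small smooth function on a fixed neighborhood of $\overline\cD$ which is holomorphic in $\cD$. Its antiholomorphic derivatives vanish to infinite order on the edge.
\end{proposition}
\begin{proof}
\emph{Step 1: a real symmetric system.} Let $Z_a'=\frac12(Z_a-i\mathcal JZ_a)$ and $Z_a''=\frac12(Z_a+i\mathcal JZ_a)$. On holomorphic functions we have $Z_a''=0$, $Z_a'=Z_a$ and $\partial_\eta=i\partial_w$. For such functions, \eqref{first} is therefore equivalent to
\begin{align}\label{real}
\partial_\eta\widehat U=A^aZ_a'\widehat U+\overline{A^a}Z_a''\widehat U+F
=(\re A^a)Z_a\widehat U+(\im A^a)(\mathcal JZ_a)\widehat U+F.
\end{align}
The matrices $\re A^a$ and $\im A^a$ are real and symmetric. Thus \eqref{real} is a quasilinear symmetric hyperbolic system, with time $\eta$ and space variables $(\chi,z)\in\R\times SL_2(\C)$. It contains no derivative in $\chi$.

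Multiply the right-hand side of \eqref{real} by a fixed real cutoff function of $(w,z)$ which equals one near $\overline\cD$ and has compact support in $\{\cosh w\ne0\}$. Lemma \ref{lem:wedge} provides small initial data at $\eta=0$ on the Lipschitz domain $\{0<\chi<\chi_1,\ |y|<c_0\chi\}$. By Stein's extension theorem \cite[Chapter VI]{St}, they extend to small data with fixed compact support. The zero function solves the system when $\ell=K=0$. Cauchy stability \cite{Ka} now shows that, for large $j$, the solution exists for $|\eta|\le2$ and is smooth and small. We denote it again by $\widehat U$.

\emph{Step 2: the Cauchy--Riemann equations.} Let $\Theta=(\partial_{\bar w}\widehat U,Z_b''\widehat U)$. Where the cutoff equals one, apply $\partial_{\bar w}$ and $Z_b''$ to the first form of \eqref{real}. Since $A^a$ and $F$ are holomorphic in $(w,z,\widehat U)$, their derivatives are linear in $\Theta$. The derivatives of $\overline{A^a}$ multiply $Z_a''\widehat U$. Also, $[Z_b'',Z_a']=0$, and $[Z_b'',Z_a'']$ is a combination of the fields $Z''$. Hence
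\begin{align*}
\partial_\eta\Theta=(\re A^a)Z_a\Theta+(\im A^a)(\mathcal JZ_a)\Theta+\mathcal B\Theta,
\end{align*}
with a smooth matrix $\mathcal B$. At $\eta=0$ we have $\Theta=0$ for $0<\chi<\chi_1$ and $|y|<c_0\chi$. Indeed, by \eqref{real}, our solution has the same first derivatives there as the holomorphic solution of Lemma \ref{lem:wedge}.

We have $Z_a|y|=0$, and $|(\mathcal JZ_a)|y||\le C$ for $0<|y|\le1$. For fixed $\chi$, the energy identity therefore gives $\Theta=0$ in any region $\{|y|<\varrho(|\eta|)\}$ on which the cutoff equals one, provided that
\begin{align}\label{speed}
\varrho(0)=c_0\chi,\qquad-\varrho'\ge C\max_a|\im A^a|\quad\text{on the lateral boundary.}
\end{align}

\emph{Step 3: the speed of propagation.} For the background, $A^a=S^a$ is real, so $\im A^a$ is small. For $\chi$ near zero we can thus take $\varrho=c_0\chi-|\eta|$. Then $\Theta$ vanishes on an open set whose closure contains the edge. Being smooth, it vanishes to infinite order on the edge.

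It follows that $\partial_\eta^kA^a=i^k\partial_\chi^kA^a$ on the edge. By \eqref{parity}, the matrices $A^a$ and $\partial_\chi^2A^a$ are real there, while $\partial_\chi A^a=i\partial_\chi\beta^a\,\mathrm{Id}$ is imaginary. Hence $\partial_\eta^k\im A^a=0$ on the edge for $k=0,1,2$. Taylor's theorem near the edge, and smallness away from it, give
\begin{align*}
|\im A^a|\le\eps(|y|+\chi+|\eta|^3)\le\eps(\chi+|\eta|^3)\qquad\text{on }\overline\cD.
\end{align*}
The function $\varrho=c_0\chi-\delta(\chi|\eta|+\eta^4)$ has $-\varrho'=\delta(\chi+4|\eta|^3)$. It therefore satisfies \eqref{speed} for large $j$, and $\Theta=0$ in $\cD$.
\end{proof}

The difference $\Omega-\tanh w$ is small and vanishes on the edge. Hence it is $O(\eps|w|)$ on $\cD$, and $\Omega\ne0$ there. Thus $\mathfrak g=\Omega^{-2}{\bf g}$ is a holomorphic metric on $\cD$. The map $(w,z)\mapsto\xi=e^{-w}z$ embeds $\cD$ in $\C^4$, because $\xi\cdot\xi=e^{-2w}$ and $\eta$ ranges over an interval of length less than $\pi$. On the connected set $\cD\cap\{\chi>\chi_1-2\}$, this metric agrees with the one in Lemma \ref{lem:wedge}(i). Since $|\xi|\ge e^{-\chi}$, we obtain a holomorphic metric $\mathfrak g$ on the connected open set
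\begin{align}\label{X}
\mathcal X=\cD\cup\{|\xi|<e^{2-\chi_1}\}\subset\C^4.
\end{align}

\section{Construction of the contours}\label{sec:contour}

\subsection{The background contours}

Choose a smooth function $\eta_*$ on $[0,\infty)$ with $0\le\eta_*'\le1$, such that $\eta_*(t)=t$ for $t\le1$ and $\eta_*(t)=\frac\pi2$ for $t\ge2$. For a small constant $\lambda>0$, put
\begin{align*}
\chi_*(t)=\lambda e^t\sin^4\eta_*(t),\qquad0\le t\le2.
\end{align*}
Extend $\chi_*$ smoothly, so that $\chi_*'>0$ for $t>0$ and $\chi_*(t)=t$ for $t\ge3$. Define
\begin{align}\label{rtheta}
r_\theta(t)=t\cos\theta+(1-\cos\theta)\chi_*(t)+i\eta_*(t)\sin\theta.
\end{align}
Then $r_0=t$, $r_{\pi/2}=\chi_*+i\eta_*$ and $r_\theta=te^{i\theta}+O(t^4)$. Moreover,
\begin{align}\label{rbounds}
|r_\theta|^4\le C\re r_\theta,\qquad\re r_\theta'\ge c(\cos\theta+t^3),\qquad0<t\le\chi_1.
\end{align}
The maps $e^{-t}x\mapsto e^{-r_\theta(t)}x$ are smooth on $\B^4$, since for $t\ge3$ they multiply by a constant phase. They pull $g_{\Hy}$ back to elliptic metrics, because $\re r_\theta'>0$.

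\begin{lemma}\label{lem:curve}
Let $\alpha=\arg(i/\sinh r_{\pi/2})$ and $\varphi=\arg r_{\pi/2}'$. If $\lambda$ is sufficiently small, then
\begin{align}\label{margin}
\alpha\ge0,\qquad\varphi\ge0,\qquad2\varphi+8\alpha\le\pi-\chi_*\qquad\text{for }0<t\le2,
\end{align}
and $ct^3\le\alpha\le Ct^3$ for $t\le1$. The pullback of $-g_{\Hy}$ to the contour $\theta=\frac\pi2$ is allowable.
\end{lemma}
\begin{proof}
We have $\alpha=\arctan(\tanh\chi_*\cot\eta_*)\le\chi_*\cot\eta_*$, which gives the assertions about $\alpha$. Put $m=\chi_*(1+4\cot\eta_*)$. Since $\eta_*'\le1$,
\begin{align*}
\chi_*'=\chi_*(1+4\eta_*'\cot\eta_*)\ge m\eta_*'.
\end{align*}
Also $m^3\le C\lambda^2\chi_*$, with $C$ independent of $\lambda$. For small $\lambda$ we get
\begin{align*}
\tfrac\pi2-\varphi\ge\arctan m\ge m-\tfrac13m^3\ge4\alpha+\tfrac12\chi_*,
\end{align*}
which is \eqref{margin}. The diagonal entries of $-g_{\Hy}$ have arguments $2\alpha+2\varphi,2\alpha,2\alpha,2\alpha$, so \eqref{KS} holds for $t\le2$. For $t\ge2$, including the center of the ball, the metric is Riemannian.
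\end{proof}

We fix such a $\lambda$.

\subsection{The perturbed contours}

The margin in \eqref{margin} is of order $t^4$, while the imaginary part of the perturbation is of order $\eps t^3$. We will therefore need the identity $\mathrm{tr}_\gamma\gamma_3=0$, and so we return to the coordinates of \eqref{FGr}.

Near the boundary, write $\Psi(r,x)=(r+\psi^0(r,x),\,x\exp\psi(r,x))$, with $\psi$ taking values in $\mathfrak{su}(2)$. Let $T^0,T$ be the Taylor polynomials of degree six of $\psi^0,\psi$ at $r=0^+$. Their coefficients are real and small. Since $\Psi$ is symmetric and of class $C^3$, the polynomial $T^0$ has no terms of degree $0$ or $2$, and $T$ has none of degree $1$ or $3$.

Let $\zeta$ be a smooth function equal to one for $t\le1$ and to zero for $t\ge2$. In the coordinates $(w,z)$, define
\begin{align}\label{Phi}
\Phi_\theta(e^{-t}x)=\Big(r+\zeta(t)T^0(r,x),\ x\exp\big(\zeta(t)T(r,x)\big)\Big),\qquad r=r_\theta(t).
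\end{align}

\begin{proposition}\label{prop:contour}
For a suitable $\delta$ and all large $j$, the maps \eqref{Phi} take values in $\mathcal X$. After composition with a diffeomorphism of $\overline{\B^4}$, they form an allowable Wick rotation of $g_+$, and $\rho^2G$ is smooth on $\overline{\B^4}$.
\end{proposition}
\begin{proof}
\emph{The contours lie in $\mathcal X$.} By the parity of $T^0,T$ and by \eqref{rbounds},
\begin{align*}
|\re T^0|+|\im T|\le\eps(\re r+|r|^4)\le\eps\re r.
\end{align*}
For $t\le\chi_1-1$, the image point therefore satisfies
\begin{align*}
\chi=(1+O(\eps))\re r,\qquad|y|\le\eps\chi,\qquad-1<\eta<2,\qquad\eta^4\le C_1\chi,
\end{align*}
where $C_1$ does not depend on $\delta$. If we fix $\delta=c_0/(4+2C_1)$, this point lies in $\cD$. For $t>\chi_1-2$, the image lies in the ball in \eqref{X}.

On the compact set $\{t\ge1\}$, which includes the center, $g_\theta=\Phi_\theta^*\mathfrak g$ converges to its background value, uniformly in $\theta$. Ellipticity and allowability are open conditions, so both hold there by Lemma \ref{lem:curve} and the remarks before it. It remains to consider $0<t\le1$.

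\emph{Expansion at the boundary.} For $t\le1$, $\Phi_\theta$ is the restriction to $r=r_\theta(t)$ of the map $\widetilde\Psi=(r+T^0,x\exp T)$, which is holomorphic in $r$. Consider
\begin{align*}
E=\sinh^2r\ \widetilde\Psi^*\mathfrak g=\Big(\frac{\sinh r}{\Omega\circ\widetilde\Psi}\Big)^2\,\widetilde\Psi^*{\bf g},
\end{align*}
a quadratic form in $dr,\omega^a$. By Proposition \ref{prop:cusp}, the function $\Omega\circ\widetilde\Psi$ and the components of $\widetilde\Psi^*{\bf g}$ extend smoothly to complex $r$ near zero, and their Taylor series at $r=0$ do not involve $\bar r$. Also $\Omega\circ\widetilde\Psi$ vanishes at $r=0$, so its quotient by $\sinh r$ is smooth. Hence $E-(dr^2+\sigma)$ is smooth and small, and its Taylor series is determined by real $r>0$. For such $r$ we have $\widetilde\Psi=\Psi+O(r^7)$ and $\Psi^*\mathfrak g=g_+$. Thus \eqref{FGr} gives, along all the contours,
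\begin{align}\label{E}
E=dr^2+\gamma+r^2\gamma_2+r^3\gamma_3+r^4\gamma_4+O(\eps|r|^5).
\end{align}
Here $g_\theta=\sinh^{-2}r_\theta\,E$ with $dr=r_\theta'dt$, and $X_\theta=(\partial_\theta r_\theta/r_\theta')\partial_t=(it+O(t^4))\partial_t$. With $\rho=2\tanh\frac t2$, this proves \eqref{wick} and the smoothness of $\rho^2g_\theta$ up to the boundary.

\emph{Ellipticity.} Let $\varphi=\arg r_\theta'$ and $\kappa=\frac\pi2-\varphi$. By \eqref{rbounds}, $\kappa\ge c(\cos\theta+t^3)$. Use the real coframe made of $|r_\theta'|dt$ and a $\gamma$-orthonormal coframe. In it,
\begin{align}\label{EH}
E=\mathrm{diag}(e^{2i\varphi},1,1,1)+H,\qquad|H|\le\eps,\qquad|\im H|\le\eps(\cos\theta+t^3),
\end{align}
by \eqref{E} and $|\im r_\theta^2|\le2t\re r_\theta$. Since $\kappa+2\varphi=\pi-\kappa$, we obtain $\im(e^{i\kappa}E)\ge\sin\kappa-\eps\kappa>0$. Hence $g_\theta$ has no real null vector.

\emph{Allowability.} Let $\theta=\frac\pi2$. Then $G$ is a positive multiple of $e^{2i\alpha}E$. By Lemma \ref{lem:curve}, both $2\alpha$ and $2\alpha+2\varphi$ lie in $[ct^3,\pi-ct^3]$. Together with \eqref{EH} and $\alpha\le Ct^3$, this gives
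\begin{align*}
\im(e^{2i\alpha}E)\ge ct^3-\eps t^3>0.
\end{align*}
A complex symmetric matrix with positive definite imaginary part is diagonal in a real basis, and its entries have arguments in $(0,\pi)$. On the convex set of such matrices, the sum of these arguments is a continuous branch of $\arg\det$.

By \eqref{E} and $\mathrm{tr}_\gamma\gamma_3=0$,
\begin{align*}
\det E=e^{2i\varphi}\big(1+d_2r^2+d_4r^4+O(\eps t^5)\big),
\end{align*}
with $d_2,d_4$ real and small. On the final contour, $\im r^2$ and $\im r^4$ are $O(t^5)$. To identify the branch of $\arg\det$, replace $H$ by $\varsigma H$ with $0\le\varsigma\le1$. The imaginary part stays positive, and the determinant changes by a factor $1+O(\eps)$. We conclude from \eqref{margin} and $\chi_*\ge ct^4$ that
\begin{align*}
\sum_{k=0}^3|\arg\lambda_k|=8\alpha+2\varphi+O(\eps t^5)\le\pi-ct^4+\eps t^5<\pi.
\end{align*}

Finally, $\Phi_0$ is a real diffeomorphism of $\overline{\B^4}$, and $\Phi_0^{-1}\circ\Psi$ agrees with the identity to sixth order at the boundary. Replace $\Phi_\theta$ by $\Phi_\theta\circ\Phi_0^{-1}\circ\Psi$. This preserves all the properties above and gives $g_0=\Psi^*\mathfrak g=g_+$.
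\end{proof}

\section{Positivity of the conformal Laplacian}\label{sec:obs}

In this section $n\ge3$ is arbitrary, and we are given an allowable Wick rotation of a Poincar\'e--Einstein metric $g_+$. We extend $\rho$ from a collar to a smooth function $M\to(0,1]$. The letters $w,s,\kappa,\omega$ are used with new meanings.

\subsection{Elliptic contours}\label{subsec:ell}

In dimension at least three, a complex quadratic form $g$ has no real null vector if and only if $\re(e^{i\psi}g)$ is positive definite for some real $\psi$ \cite{Cal}. In that case $g$ is non-degenerate, and $\re(e^{-i\psi}g^{-1})$ is positive definite as well.

Let $d\vol_\theta$ be the volume density of $g_\theta$, with its sign fixed by continuity from $\theta=0$. Let $d\vol_G$ be the density given by the principal roots $\prod\lambda_j^{1/2}$. By \eqref{KS},
\begin{align}\label{KSpos}
\re(d\vol_G)>0,\qquad\re(G^{-1}d\vol_G)>0.
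\end{align}

\begin{lemma}\label{lem:sign}
We have $d\vol_G=i^{n+1}d\vol_{\pi/2}$.
\end{lemma}
\begin{proof}
The two sides agree up to a constant sign, so it suffices to consider one point with $\rho$ small. Choose a continuous $\psi(\theta)$ with $\psi(0)=0$ and $\re(e^{i\psi}g_\theta)>0$ at this point. Evaluating \eqref{wick} on a radial and on a tangential vector gives $|\psi|<\frac\pi2+o(1)$ and $|\psi-2\theta|<\frac\pi2+o(1)$ as $\rho\to0$. Hence $\psi:=\psi(\frac\pi2)=\frac\pi2+o(1)$.

Since $e^{i(\psi-\pi)}G$ has positive real part, there are integers $k_j$ with $|\arg\lambda_j+\psi-\pi-2\pi k_j|<\frac\pi2$. They are all equal, because the numbers $\arg\lambda_j$ differ by less than $\pi$. If they were non-zero, every $|\arg\lambda_j|$ would exceed $\pi-o(1)$, contrary to \eqref{KS}. So they vanish. Using the principal branch of $\det^{1/2}$ on matrices with positive real part, we find
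\begin{equation*}
d\vol_{\pi/2}=e^{-i(n+1)\psi/2}\prod_j|\lambda_j|^{1/2}e^{i(\arg\lambda_j+\psi-\pi)/2}=i^{-(n+1)}d\vol_G.\qedhere
\end{equation*}
\end{proof}

The final contour is not uniformly elliptic, so we approximate it. For a function $\vartheta:M\to[0,\frac\pi2]$, let $g_\vartheta$ be the pullback of $\mathfrak g$ by $p\mapsto\Phi_{\vartheta(p)}(p)$. Explicitly,
\begin{align*}
g_\vartheta=g_\theta(\,\cdot+X_\theta\,d\vartheta,\ \cdot+X_\theta\,d\vartheta)\big|_{\theta=\vartheta}.
\end{align*}
If $\vartheta$ depends on a parameter $s$ and $X_\theta\vartheta\neq-1$, then, as in \eqref{lie},
\begin{align}\label{lie2}
\partial_sg_\vartheta=\mathcal L_Yg_\vartheta,\qquad Y=\frac{\partial_s\vartheta}{1+X_\theta\vartheta}\,X_\theta\Big|_{\theta=\vartheta}.
\end{align}

Fix a small open ball $\cK\Subset M$, and a smooth function $b:M\to[0,1]$ which vanishes on $\cK$ and equals one near $\Sigma$. For $0\le\tau\le\tau_0$ and $1\le\kappa\le2$, put
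\begin{align*}
\vartheta_*=\tfrac\pi2-\tau_0b,\qquad\vartheta_\tau=\tfrac\pi2-\tau b(1+\rho^\kappa).
\end{align*}
We join $0$ to $\vartheta_\tau$ by three line segments,
\begin{align}\label{path}
0\ \longrightarrow\ \tfrac\pi2-\tau_0\ \longrightarrow\ \vartheta_*\ \longrightarrow\ \vartheta_\tau.
\end{align}
Along this path, $\vartheta$ depends only on $\rho$ near $\Sigma$. Set $w=\rho e^{i\vartheta}$ and, near $\Sigma$, $J=1+i\rho\partial_\rho\vartheta$. By \eqref{wick},
\begin{align}\label{model}
g_\vartheta=w^{-2}(dw^2+\gamma)+\cO(\rho^2),\qquad Y=i(\partial_s\vartheta)J^{-1}\rho\partial_\rho+\cO(\rho^2).
\end{align}
Write $dm=\rho^{-1}d\rho\,d\vol_\gamma$, and let $\nabla$ be the gradient of $\gamma$. Then
\begin{align}\label{form}
w^ng_\vartheta^{-1}(dv,d\bar v)\,d\vol_\vartheta=\Big\{J^{-1}|\rho\partial_\rho v|^2+Je^{2i\vartheta}|\rho\nabla v|^2+\cO(\rho^2)(dv,d\bar v)\Big\}\,dm.
\end{align}

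\begin{lemma}\label{lem:unif}
If $\tau_0$ is sufficiently small, then for all $0<\tau\le\tau_0$ and $1\le\kappa\le2$ the following holds. On each segment in \eqref{path} there is a smooth complex function $\mu=\cO(1)$ such that $\re(\mu g_\vartheta^{-1})\ge c_\tau g_+^{-1}$, with $c_\tau>0$.
\end{lemma}
\begin{proof}
The admissible values of $\mu$ at a point form a convex cone. By a partition of unity, it suffices to prove ellipticity at each point, with a uniform bound near $\Sigma$. On the first segment this follows from Definition \ref{def:wick}. On the second, the metric does not change near $\Sigma$.

On the third segment, near $\Sigma$, we have $\vartheta=\frac\pi2-\tau_1-\tau_2\rho^\kappa$ with $0\le\tau_2\le\tau\le\tau_1\le\tau_0$. Multiply \eqref{form} by $e^{i\tau_1}$. The two explicit coefficients then have arguments $\tau_1+O(\tau_1\rho)$ and $\pi-\tau_1+O(\tau_1\rho)$. To control the error term, consider $\tau_1=\tau_2=0$. There the explicit coefficients are real, and by Lemma \ref{lem:sign} the left-hand side of \eqref{form} equals $i\rho^nG^{-1}(dv,d\bar v)\,d\vol_G$. So by \eqref{KSpos} the error term has non-negative imaginary part at $\tau_1=\tau_2=0$. It differs from that value by $O(\tau_1\rho^2)|dv|^2_{g_+}$. The total imaginary part is therefore at least $c\tau_1|dv|_{g_+}^2\,dm$ for $\rho\le\rho_0$, where $\rho_0$ is independent of the parameters.

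On the remaining compact set, the metrics of the second and third segments are within $O(\tau_0)$ of $g_{\pi/2}$. They are elliptic if $\tau_0$ is small.
\end{proof}

We fix such a $\tau_0$.

\subsection{Continuation of scalar fields}

For $\frac12<\nu\le1$, let
\begin{align*}
P=-\Delta_{g_\vartheta}-\big(\tfrac{n^2}4-\nu^2\big).
\end{align*}
For $\vartheta=\frac\pi2$ this is the Klein--Gordon operator of $G$, with mass squared $\frac{n^2}4-\nu^2\ge\frac54$. By \eqref{model}, for $f\in C^\infty(\Sigma)$,
\begin{align}\label{approx}
P(w^{\frac n2\pm\nu}f)=\cO(\rho^{\frac n2\pm\nu+2}),\qquad(\partial_s-Y)(w^{\frac n2\pm\nu}f)=\cO(\rho^{\frac n2\pm\nu+2}).
\end{align}
Functions on $\Sigma$ are extended to $M$ by a cutoff in the collar.

Let $\cH_a$ be the space of functions all of whose $g_+$-covariant derivatives lie in $\rho^aL^2(\rho^nd\vol_{g_+})$. An element of $\cH_a$ and its derivatives have $L^2(\Sigma,\gamma)$ norm $O(r^a)$ on $\{\rho=r\}$.

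The next lemma is a global form of the principle that solutions of holomorphic equations continue across non-characteristic hypersurfaces \cite{Ze}.

\begin{lemma}\label{lem:cont}
Let $\tau>0$, and let $u_0\in\cH_a$ solve $Pu_0=0$ for $\vartheta=0$. Along \eqref{path} there is a unique continuous, piecewise smooth family $u\in\cH_a$, starting at $u_0$, such that
\begin{align}\label{pair}
\partial_su=Yu,\qquad Pu=0.
\end{align}
It has the following properties.
\begin{enumerate}
\item[\emph{(i)}] Its value $u_*$ at $\vartheta_*$ depends continuously on $(u_0,\nu)$. On $\cK$, its value at $\vartheta_\tau$ equals $u_*$.
\item[\emph{(ii)}] If $u_0\not\equiv0$, then $u_*\not\equiv0$ on $\cK$.
\item[\emph{(iii)}] Let $f,h\in C^\infty(\Sigma)$. If
\begin{align}\label{exp}
u-w^{\frac n2-\nu}f-w^{\frac n2+\nu}h\in\cH_{a'}\qquad\text{for all }a'<\tfrac n2-\nu+2
\end{align}
holds at $\vartheta=0$, then it holds along the whole path.
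\end{enumerate}
\end{lemma}
\begin{proof}
On each segment, solve
\begin{align}\label{parab}
\partial_su=Yu-\mu Pu.
\end{align}
By Lemma \ref{lem:unif}, this is a strongly parabolic linear equation with $\cO(1)$ coefficients on a manifold of bounded geometry. Conjugation by a power of $\rho$ preserves these properties. By the standard energy estimates it is well-posed in every $\cH_a$, with continuous dependence on the data and on $\nu$. From \eqref{lie2} we have $\partial_sP=[Y,P]$. Hence
\begin{align*}
\partial_s(Pu)=Y(Pu)-P(\mu Pu).
\end{align*}
This equation is also strongly parabolic, and $Pu$ vanishes initially. So $Pu=0$, and \eqref{pair} holds. Conversely, every solution of \eqref{pair} solves \eqref{parab}, which gives uniqueness. Property (i) follows, since $Y=0$ on $\cK$ along the third segment.

The uniqueness statement applies equally to the reversed path, so $u_*\not\equiv0$ if $u_0\not\equiv0$. At $\vartheta_*$, for linearly independent real covectors $\xi,\xi'$, the quadratic polynomial $z\mapsto g_\vartheta^{-1}(\xi+z\xi',\xi+z\xi')$ has one root in each open half-plane. To see this, deform $\mu g_\vartheta^{-1}$ linearly to its real part. The roots are thus simple and non-real, and Calder\'on's uniqueness theorem applies \cite[Section 28.1]{Ho}. Since $M$ is connected, $u_*$ cannot vanish on an open set. This proves (ii).

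By \eqref{approx}, the difference in \eqref{exp} solves \eqref{parab} with a source in $\cH_{a'}$. This gives (iii).
\end{proof}

\subsection{The flux inequality}

\begin{proposition}\label{prop:flux}
Let $u_0$ solve $Pu_0=0$ on $(M,g_+)$ and satisfy \eqref{exp}, with $f,h$ real. Assume either that $\frac12<\nu<1$, or that $\nu=1$ and $f=h=0$. Then
\begin{align}\label{flux}
c\,\|u_*\|_{L^2(\cK)}^2\le-2\nu\sin(\pi\nu)\int_\Sigma fh\,d\vol_\gamma,
\end{align}
where $c>0$ is independent of $\nu$ and $u_0$.
\end{proposition}
\begin{proof}
Take $\kappa=1+\nu$ in the first case and $\kappa=\frac32$ in the second. Thus $\kappa<2$ and $\beta:=\kappa-2\nu\ne0$. On the contour $\vartheta_\tau$, put $\omega=w^{\frac n2-\nu}$ and define
\begin{align*}
B_\tau(v)=\int_M\big\{\omega^2g_\vartheta^{-1}(dv,d\bar v)+(\omega P\omega)|v|^2\big\}\,d\vol_\vartheta,\qquad I_\tau(v)=\im\big(e^{i\nu(\pi-2\tau)}B_\tau(v)\big).
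\end{align*}
Fix $\tau>0$, let $u$ be the continuation of $u_0$ to $\vartheta_\tau$, and set $v=u/\omega$. By Lemma \ref{lem:cont}(iii),
\begin{align}\label{v}
v-f-w^{2\nu}h\in\cH_a\qquad\text{for all }a<2.
\end{align}
By \eqref{form} and \eqref{approx}, both $B_\tau(v)$ and $B_0(v)$ converge absolutely. We evaluate them on this same function $v$.

\emph{Step 1: the value of $I_\tau(v)$.} The equation $Pu=0$ reads $\mathrm{div}(\omega^2\,\mathrm{grad}\,v)=(\omega P\omega)v$. Multiply by $\bar v$ and integrate over $\{\rho>r\}$. Since $J^{-1}\rho\partial_\rho w=w$, \eqref{v} gives
\begin{align*}
B_\tau(v)=-\lim_{r\to0}\int_{\{\rho=r\}}w^{-2\nu}\,\bar v\,\big(J^{-1}\rho\partial_\rho v+O(\rho^2)|dv|_{g_+}\big)\,d\vol_\gamma=-2\nu\int_\Sigma fh\,d\vol_\gamma.
\end{align*}
This number is real. Hence
\begin{align}\label{Itau}
I_\tau(v)=-2\nu\sin\big(\nu(\pi-2\tau)\big)\int_\Sigma fh\,d\vol_\gamma.
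\end{align}

\emph{Step 2: positivity of $I_0(v)$.} For $\tau=0$, the weight $\omega$ is a constant multiple of the real function $\omega_0=\rho^{\frac n2-\nu}$, and $e^{i\nu\pi}\omega^2=i^n\omega_0^2$. Put $V=\omega_0v$. For $g=g_{\pi/2}$ we have the pointwise identity
\begin{align*}
g^{-1}(dV,d\bar V)-\big(\tfrac{n^2}4-\nu^2\big)|V|^2=\omega_0^2g^{-1}(dv,d\bar v)+(\omega_0P\omega_0)|v|^2+\mathrm{div}\big(|v|^2\omega_0\,\mathrm{grad}\,\omega_0\big).
\end{align*}
Multiply it by $i^nd\vol_{\pi/2}=-i\,d\vol_G$, take the imaginary part, and integrate over $\{\rho>r\}$. The leading part of the boundary term is real. Its imaginary part is $O(r^{2-2\nu})\int_{\{\rho=r\}}|v|^2d\vol_\gamma$, which tends to zero in both cases. Therefore
\begin{align}\label{I0}
I_0(v)=\int_M\re\Big[\Big\{G^{-1}(dV,d\bar V)+\big(\tfrac{n^2}4-\nu^2\big)|V|^2\Big\}\,d\vol_G\Big].
\end{align}
By \eqref{KSpos}, the integrand is non-negative, and $I_0(v)$ controls the square of the $H^1$ norm of $v$ on every compact set. On $\cK$ we have $|V|=|u|=|u_*|$. Hence $I_0(v)\ge2c\|u_*\|^2_{L^2(\cK)}$, with $c$ independent of $\nu$ and $\tau$.

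\emph{Step 3: comparison of $I_\tau$ and $I_0$.} Near $\Sigma$, the explicit coefficients in \eqref{form} enter $e^{i\nu(\pi-2\tau)}B_\tau$ multiplied by $\rho^{-2\nu}e^{2i\nu\tau\rho^\kappa}$. Since $J=1-i\kappa\tau\rho^\kappa$, their arguments become
\begin{align*}
2\nu\tau\rho^\kappa+\arctan(\kappa\tau\rho^\kappa)\qquad\text{and}\qquad\pi-2\tau+O(\tau\rho^\kappa),
\end{align*}
and they are real for $\tau=0$. All remaining coefficients, including the one of order zero, are $\rho^{-2\nu}\cO(\rho^2)$. They change by $O(\tau\rho^{2-2\nu})$ between $0$ and $\tau$. Since $\kappa<2$, for all sufficiently small $\rho_1$ the contribution of $\{\rho\le\rho_1\}$ to $I_\tau(v)-I_0(v)$ is at least
\begin{align}\label{gain}
\tau\int_{\{\rho\le\rho_1\}}\rho^\beta\big(c_1|\rho\partial_\rho v|^2-C_1\rho_1^{2-\kappa}|v|^2\big)\,dm,
\end{align}
with $c_1,C_1$ independent of $\rho_1$ and $\tau$. We have discarded a non-negative tangential term.

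By \eqref{v}, $\int_{\{\rho=r\}}\rho^\beta|v|^2d\vol_\gamma\to0$ as $r\to0$, in both cases. Integrating $\partial_\rho(\rho^\beta|v|^2)$ thus gives Hardy's inequality
\begin{align*}
\int_{\{\rho\le\rho_1\}}\rho^\beta|v|^2dm\le\frac4{\beta^2}\int_{\{\rho\le\rho_1\}}\rho^\beta|\rho\partial_\rho v|^2dm+\frac{2\rho_1^\beta}{|\beta|}\int_{\{\rho=\rho_1\}}|v|^2d\vol_\gamma.
\end{align*}
Fix $\rho_1$ with $4C_1\rho_1^{2-\kappa}\le c_1\beta^2$. By the trace inequality, \eqref{gain} is then at least $-C\tau\|v\|^2_{H^1(\{\rho\ge\rho_1\})}$. On the compact set $\{\rho\ge\rho_1\}$, the coefficients of $I_\tau$ and $I_0$ differ by $O(\tau)$. Using Step 2, we obtain
\begin{align*}
I_\tau(v)\ge I_0(v)-C\tau\|v\|^2_{H^1(\{\rho\ge\rho_1\})}\ge(1-C_\nu\tau)I_0(v),
\end{align*}
where $C_\nu$ does not depend on $\tau$ or $v$. For small $\tau$, it follows that $I_\tau(v)\ge c\|u_*\|_{L^2(\cK)}^2$. The function $u_*$ is independent of $\tau$. Letting $\tau\to0$ in \eqref{Itau} proves \eqref{flux}.
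\end{proof}

\subsection{Conclusion of the proof}\label{subsec:end}

We recall the following facts about Poincar\'e--Einstein metrics from \cite{MM} and \cite[Sections 3, 4]{GZ}.
\begin{enumerate}
\item[(a)] The spectrum of $-\Delta_{g_+}$ below $\frac{n^2}4$ consists of finitely many eigenvalues. An eigenfunction with eigenvalue $\frac{n^2}4-\nu^2$ lies in $\rho^{\frac n2+\nu}C^\infty(\overline M)$.
\item[(b)] Suppose that $\frac12<\nu<1$ and that $\frac{n^2}4-\nu^2$ is not an eigenvalue. For each $f\in C^\infty(\Sigma)$ there is a unique solution of $Pu=0$ of the form $u_\nu=\rho^{\frac n2-\nu}F+\rho^{\frac n2+\nu}H$, with $F,H\in C^\infty(\overline M)$ and $F=f+O(\rho^2)$. It is real if $f$ is real. One writes $S(\nu)f=H|_\Sigma$.
\item[(c)] If $\frac{n^2}4-1$ is not an eigenvalue, then $(1-\nu)S(\nu)f\to-\frac14L_\gamma f$ as $\nu\to1$.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm:obs}]
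Suppose that $u_0$ is an eigenfunction with eigenvalue $\frac{n^2}4-1$. By (a), it satisfies \eqref{exp} with $\nu=1$ and $f=h=0$. Then \eqref{flux} gives $u_*=0$ on $\cK$, contrary to Lemma \ref{lem:cont}(ii). Thus $\frac{n^2}4-1$ is not an eigenvalue, and on $(M,g_+)$ the operator $P$ is invertible on $L^2$ for all $\nu$ near $1$.

Let $f\in C^\infty(\Sigma)$ be real and not identically zero. By \eqref{approx}, $P(\rho^{\frac n2-\nu}f)$ lies in $L^2(d\vol_{g_+})$ together with all of its derivatives. The solution in (b) is
\begin{align*}
u_\nu=\rho^{\frac n2-\nu}f-P^{-1}\big(P(\rho^{\frac n2-\nu}f)\big),
\end{align*}
where $P^{-1}$ is the $L^2$ inverse. As $\nu\uparrow1$, it converges in $\cH_0$ to a solution $u_1$. This limit is non-zero, because $\rho^{\frac n2-1}f\notin L^2(d\vol_{g_+})$. Apply \eqref{flux} to $u_\nu$ and let $\nu\uparrow1$. By (c) and Lemma \ref{lem:cont}(i),(ii),
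\begin{align*}
\frac\pi2\int_\Sigma fL_\gamma f\,d\vol_\gamma=\lim_{\nu\uparrow1}\Big(-2\nu\sin(\pi\nu)\int_\Sigma f\,S(\nu)f\,d\vol_\gamma\Big)\ge c\,\|(u_1)_*\|^2_{L^2(\cK)}>0.
\end{align*}
Taking for $f$ a first eigenfunction of $L_\gamma$ shows that $L_\gamma$ is strictly positive.
\end{proof}

\end{document}
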